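# Smooth Splitting and Factorization at Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Paranjape derived hidden zeros and smooth splitting from a contour integral, assuming that the amplitude vanishes at infinity under a shift of four Mandelstam invariants. They proved the required fall-off for $\mathrm{Tr}\,\phi^3$ and the Non-Linear Sigma Model (NLSM), and conjectured it for Yang-Mills-Scalar (YMS) and the special Galileon. We compute the leading term at infinity for all of these models, and also for Yang-Mills (YM), Born-Infeld and gravity. At every multiplicity, and for any pattern of relaxed zero conditions, it is a sum of products of two lower-point on-shell amplitudes. From this formula we prove the conjectured scalings, find the exact exponent of the Galileon on every pattern, and determine which shifts make YMS vanish at infinity. The improved behavior extends to gluons and gravitons, and survives when a whole row and a whole column of conditions are relaxed together. On this larger locus we derive new splitting formulae for YM and the Galileon. Once the term at infinity is included, the same shift gives closed recursion relations for both theories on generic kinematics.

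## 1 Introduction

Much of what is known about tree amplitudes comes from their poles, where unitarity fixes the residues. Hidden zeros [2, 3] are a constraint of a different kind. Many amplitudes vanish on linear subspaces that avoid the poles, and split into products when some of the defining conditions are dropped [2, 4, 5].

Jones and Paranjape [1] traced both properties to UV behavior. They introduced a shift that preserves the zero conditions, and showed that splitting follows from a BCFW-type argument [6] if the shifted amplitude decays at large $z$. For YMS and the special Galileon this decay was inferred from examples. Their argument also stops wherever there is a pole at infinity. This excludes odd splits, higher-order splits of the Galileon, and generic kinematics in the derivatively coupled models. Gluons and gravitons in $d$ dimensions were left open.

Later work has concentrated on colored scalars. Li and Rodina [7] found splitting formulae for $\mathrm{Tr}\,\phi^3$ and the NLSM with all conditions relaxed. With Wang [8] they extended these to the inverse KLT kernel and to one loop, and asked about YM. Zhou [9] obtained the BCFW boundary terms of the NLSM from 2-splits; see also [10]. On the UV side, scaling under generic BCFW shifts was studied in [11], and the limits of $\mathrm{Tr}\,\phi^3$ under $g$-vector shifts in [12].

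In this paper we ask what the amplitude at infinity actually is. The shift singles out four legs $a,b,k,l$, which can be paired in three ways. Two of the pairings give the ordinary factorization channels at finite $z$. Our main result, equation (3.3), is that the third pairing gives a factorization at infinity. For gravity, for example,

$$\hat M(z)=z^2\sum_S\frac{M_S\,M_{\bar S}}{s_S}+O(z),$$

where $S$ runs over the sets containing $k,l$ but not $a,b$, and both factors are on-shell graviton amplitudes. For pions and Galileons the factors are amplitudes of the soft-extended theories [14].

The proof uses the CHY formula [13] in the positive region of [15], where the solutions of the scattering equations are labeled by chambers of a hyperplane arrangement [16]. Degenerating solutions have been used before, both to study other large-momentum limits [17] and to derive splittings [5, 18].

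Section 2 sets up the shift and finds all solutions of the scattering equations at large $z$. Section 3 proves factorization at infinity and derives the scalings. Section 4 turns these results into splitting formulae and recursion relations. We close with a discussion.

## 2 Shifting the Scattering Equations

### 2.1 Primer on kinematics and integrands

We work at tree level, in a dimension high enough that there are no Gram constraints. We write $s_{mm'}=2p_m\cdot p_{m'}=-c_{mm'}$ and $s_I=(\sum_{m\in I}p_m)^2$.

- **Zeros and patterns.** Write the cyclic order as $(a,A,b,B)$ and set $V=A\cup B$. The hidden zero is $s_{mm'}=0$ on the rectangle $A\times B$. For spinning particles, all products of $p_m,\epsilon_m$ with $p_{m'},\epsilon_{m'}$ vanish there too. A *pattern* is a set $R\subset A\times B$ on which these conditions are dropped. On $R$ the Mandelstam invariants are generic and the polarization products are arbitrary. We encode the pattern in a graph $G$ on $V$, which is complete on $A$, complete on $B$, and has the edges $R$ in between.

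- **The shift.** Choose $(k,l)\in R$ and set
$$\hat s_{ak}=s_{ak}+z,\quad \hat s_{bl}=s_{bl}+z,\quad \hat s_{al}=s_{al}-z,\quad \hat s_{bk}=s_{bk}-z.\tag{2.1}$$
All other two-particle invariants and all polarization products stay fixed. This is the $(X_{ij},c_{kl})$-shift of [1], with $a=i-1$ and $b=j-1$. It sends $X_B=s_{A\cup b}$ to $X_B-z$ and $X_T=s_{A\cup a}$ to $X_T+z$. We call $a,b,k,l$ the *marked* legs.

- **Special loci.** On *split* kinematics only $s_{kl}$ is relaxed. On *cross* kinematics every condition that involves $p_k$ or $p_l$ is relaxed, so $R$ is the union of the row and the column through $c_{kl}$. On *generic* kinematics everything is relaxed. A configuration is *even* or *odd* according to the parity of $|A|$. For YMS, even configurations are scalar channels and odd ones are gluon channels.

- **Sub-amplitudes.** Suppose that a set $I$ contains exactly two marked legs $u,u'$. We define on-shell kinematics for $I$ and one extra leg $\star$ by keeping all invariants within $I$ except
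$$\tilde s_{uu'}=s_{uu'}-s_I.\tag{2.2}$$
The amplitude on these kinematics is $\mathcal A_I$, and $\bar I$ is the complement of $I$.

  The shifted channels contain one of $a,b$ and one of $k,l$. They give poles $\mathcal A_I\mathcal A_{\bar I}/(s_I\pm z)$, with internal states summed and each pair $\{I,\bar I\}$ counted once. These poles remain distinct on every pattern, because the $s_{am}$ and $s_{kl}$ remain free. We reserve the letter $S$ for the unshifted channels with $k,l\in S\subset V$.

- **CHY formulae.** Fix $\sigma_a=0$, $\sigma_l=1$, $\sigma_b=\infty$, and let
$$W=\sum_{m\in V\setminus l}s_{am}\log|\sigma_m|+\sum_{m<m'\in V}s_{mm'}\log|\sigma_{mm'}|.\tag{2.3}$$
The couplings in $W$ are independent coordinates on kinematic space. Amplitudes are pairings of two half-integrands,
$$\langle f,g\rangle=\sum_{dW=0}\frac{fg}{\det H},\qquad H=-\partial^2W.\tag{2.4}$$

We need three half-integrands,

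$$\mathrm{PT}=\prod_{m,m+1\neq b}\frac1{\sigma_{m+1}-\sigma_m},\qquad \mathrm D=\det\mathsf A_V,\qquad \mathrm P=\operatorname{Pf}\Psi.\tag{2.5}$$

Here $\mathsf A_U$ is the antisymmetric matrix $s_{mm'}/\sigma_{mm'}$ restricted to a set $U$. The antisymmetric matrix $\Psi$ has rows $\epsilon_a,\epsilon_b$ and a pair of rows $(\epsilon_m,p_m)$ for each $m\in V$. Its entry for vectors $u,u'$ on different legs $m,m'$ is $2u\cdot u'/\sigma_{mm'}$, with the denominator omitted in the row $\epsilon_b$. Its $(\epsilon_m,p_m)$ entry is $-\sum_{m'\ne m,b}2\epsilon_m\cdot p_{m'}/\sigma_{mm'}$.

Up to normalization, the theories are [13]:

| $\mathrm{Tr}\,\phi^3$ | NLSM | YM | special Galileon | Born-Infeld | gravity |
|---|---|---|---|---|---|
| $\langle\mathrm{PT},\mathrm{PT}\rangle$ | $\langle\mathrm{PT},\mathrm D\rangle$ | $\langle\mathrm{PT},\mathrm P\rangle$ | $\langle\mathrm D,\mathrm D\rangle$ | $\langle\mathrm D,\mathrm P\rangle$ | $\langle\mathrm P,\mathrm P\rangle$ |

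YMS is YM with $\epsilon\cdot p=0$, and with $2\epsilon_m\cdot\epsilon_{m'}$ equal to one for the flavor pairs $(12),(34),\dots$ and zero otherwise. Then $\mathrm P$ is $\pm\operatorname{Pf}\mathsf A_V$ times a factor $1/\sigma_{m\bar m}$ for each flavor pair not containing $b$.

The extended theories [14] have three biadjoint scalars, say $a,k,b$. They are obtained by replacing $\mathrm D$ with $\mathrm D^{\rm ext}=\sigma_k^{-1}\det\mathsf A_{V\setminus k}$.

None of these half-integrands depends on $z$. The only effect of the shift is to add $z\log\sigma_k$ to $W$.

### 2.2 Relaxed kinematics

All amplitudes are rational, so it is enough to prove our statements when the non-zero couplings are positive and generic. Some solutions of the scattering equations are lost when invariants are set to zero, and we first show that they can be discarded.

Consider points on a line, two of them fixed at $0$ and $1$, with potential $\sum_e s_e\log|\sigma_e|$ summed over pairs $e$. Call some pairs *edges* and send the other couplings to zero from above. Assume that each free point shares an edge with a fixed point. Assume also that $f,g$ are polynomials in $1/\sigma_e$ for edges and in $s_e/\sigma_e$ for all pairs. Every system below satisfies these conditions.

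> **Restriction rule.** The limit of $\langle f,g\rangle$ is the sum (2.4) over the critical points of the limiting potential. There is exactly one in each bounded chamber of the arrangement of hyperplanes $\sigma_e=0$, with $e$ an edge.

To prove this, recall that for strictly positive couplings all solutions are real and lie in $(0,1)$, with one for each ordering [15]. Each free point is in equilibrium, so the total force $\sum s_e/|\sigma_e|$ across a cut of the interval does not depend on the position of the cut. Integrating over that position shows that this force equals $F=\sum_e s_e$. Hence

$$|\sigma_e|\ge s_e/F.\tag{2.6}$$

It follows that $f$ and $g$ stay bounded in the limit. The Hessian is a sum of positive semidefinite terms $s_e\,d\sigma_e\otimes d\sigma_e/\sigma_e^2$. The edges to the fixed points bound it below by a fixed positive definite matrix.

Now follow a solution along a subsequence. If $s_e/\sigma_e^2$ diverges for some non-edge, then $\det H\to\infty$ and the solution does not contribute. Otherwise $s_e/\sigma_e\to0$ for all non-edges, and the solution tends to a critical point of the limiting potential.

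The limiting potential is strictly concave on each chamber and increases along unbounded rays. It therefore has one non-degenerate critical point in each bounded chamber and no other real critical points. Varying the couplings to the fixed points moves such a point in every direction, so generically it avoids the hyperplanes of the non-edges. By the implicit function theorem it is the limit of exactly one solution, and the contribution of that solution converges. This proves the rule.

A chamber orients each edge toward its larger endpoint. It is bounded exactly when every free point lies on an increasing path from the point at $0$ to the point at $1$. In (2.3) the point $a$ is joined to all the others. Bounded chambers are therefore the acyclic orientations of $G$ in which every vertex has an increasing path to $l$. If $R$ is empty there are none, which recovers the hidden zero in all of the theories above.

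### 2.3 Solutions at large $z$

As $z\to+\infty$ the point $k$ is pushed against $l$, trapping everything that lies above it. Given a bounded chamber, let $S$ consist of $k$ and all vertices reachable from $k$ by increasing paths. The chamber then determines two smaller ones.

- **Inner system.** Each vertex of $S$ lies on an increasing path from $k$ to $l$ inside $S$. This is a bounded chamber for the graph $G[S]$, with coordinates $x_k=0$, $x_l=1$, $x_\star=\infty$.
- **Outer system.** Every edge between $V\setminus S$ and $S$ points into $S$. Contracting $S$ to a point $\star$ gives a bounded chamber for $G/S$, with coordinates $y_a=0$, $y_\star=1$, $y_b=\infty$.

Conversely, take any $S$ and a bounded chamber of each kind, and direct all remaining edges into $S$. The result is acyclic, every vertex reaches $l$, and the set reachable from $k$ is $S$. The correspondence is therefore a bijection.

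To find the associated solution, put

$$\sigma_m=1-t+t\,x_m\quad(m\in S),\qquad \sigma_m=y_m\quad(m\in V\setminus S),\qquad t=\tau/z.\tag{2.7}$$

Up to a constant, the shifted potential becomes

$$\hat W=-\tau+s_S\log\tau+W_S(x)+W_{\bar S}(y)+O(1/z),\tag{2.8}$$

with a remainder analytic in $1/z$. The potential $W_S$ contains the couplings within $S$. In $W_{\bar S}$, a point $m$ couples to $\star$ with strength $\sum_{m'\in S}s_{mm'}$. These are precisely the potentials of the on-shell kinematics (2.2) on $S$ and $\bar S$, because the modified invariants join two fixed points and drop out.

At $z=\infty$, the critical points of (2.8) have $\tau=s_S$, with $x$ and $y$ solving the two smaller problems. The Hessian determinant there is $\det H_S\det H_{\bar S}/s_S\neq0$. Each of these points thus continues to a solution analytic in $1/z$, which lies in the chamber described above. By the bijection, this accounts for all solutions.

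The Jacobian of (2.7) is $t^{|S|-1}/\tau$ up to sign, and it enters the Hessian determinant squared. We arrive at

$$\hat{\mathcal A}(z)=\sum_S\sum_{x,y}\frac1{s_S}\,\frac{(t^{|S|-1}f)\,(t^{|S|-1}g)}{\det H_S\,\det H_{\bar S}}\,\big(1+O(1/z)\big),\qquad t=\frac{s_S}z+O(z^{-2}).\tag{2.9}$$

The correction factor is understood term by term, and $f,g$ are evaluated on the exact solution.

## 3 Factorization at Infinity

### 3.1 The leading term

We now show that each half-integrand behaves on these solutions as

$$t^{|S|-1}f=z^{j_f}\big[\lambda_f\,f_S(x)\,f_{\bar S}(y)+O(1/z)\big],\tag{3.1}$$

with

| $f$ | $j_f$ | $\lambda_f$ | $f_S$ | $f_{\bar S}$ |
|---|---|---|---|---|
| $\mathrm{PT}$ | $-1$ | $s_S$ | $\prod_{m,m+1\in S}(x_{m+1}-x_m)^{-1}$ | the remaining factors |
| $\mathrm D$ | $1$ | $s_S$ | $\det\mathsf A_{S\setminus\{k,l\}}$ | $\det\mathsf A_{V\setminus S}$ |
| $\mathrm P$ | $1$ | $1$ | $\partial\operatorname{Pf}\Psi_S/\partial s_{kl}$ | $\operatorname{Pf}\Psi_{\bar S}$ |

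In the last column all points of $S$ are placed at $1$. The matrix $\Psi_S$ is the $2|S|\times2|S|$ matrix built from the legs in $S$ alone, and $\Psi_{\bar S}$ is $\Psi$ with the rows and columns of $S$ deleted. We set $\mathrm{PT}_S=0$ unless $S$ consists of exactly two arcs of the cyclic order.

**Parke-Taylor factor.** If $S$ consists of $r$ arcs, then $|S|-r$ factors of $\mathrm{PT}$ scale as $1/t$, so $t^{|S|-1}\mathrm{PT}\sim t^{r-1}$. Since $a$ and $b$ separate $k$ from $l$, we have $r\geq2$. This gives the first row.

**Pfaffians.** Only entries within $S$ are of order $1/t$. Therefore

$$\operatorname{Pf}\Psi=t^{-|S|}\big[\operatorname{Pf}\Psi_S\operatorname{Pf}\Psi_{\bar S}+O(t)\big],$$

and for even $|S|$

$$\operatorname{Pf}\mathsf A_V=\pm t^{-|S|/2}\big[\operatorname{Pf}\mathsf A_S\operatorname{Pf}\mathsf A_{V\setminus S}+O(t)\big].$$

For odd $|S|$ we have $\mathrm D=O(t^{1-|S|})$, which belongs to the error term of (3.1).

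Let a tilde denote the replacement $s_{kl}\to s_{kl}-s_S$, and put $E_m=\sum_{m'\in S}\tilde s_{mm'}/x_{mm'}$. The inner equations say that $E_m=0$ for $m\ne k,l$. The identities $\sum E_m=0$ and $\sum x_mE_m=\sum\tilde s_{mm'}=0$ then give $E_k=E_l=0$ as well.

Thus $\tilde{\mathsf A}_S$ annihilates $(1,\dots,1)$. Likewise $\tilde\Psi_S$ annihilates the vector with ones in all momentum slots, where the polarization rows vanish by the definition of the $(\epsilon_m,p_m)$ entries. Both Pfaffians with a tilde are therefore zero. Since a Pfaffian is linear in each entry,

$$\operatorname{Pf}\mathsf A_S=\pm s_S\operatorname{Pf}\mathsf A_{S\setminus\{k,l\}},\qquad \operatorname{Pf}\Psi_S=s_S\,\frac{\partial\operatorname{Pf}\Psi_S}{\partial s_{kl}}.\tag{3.2}$$

With $t\simeq s_S/z$, these give the last two rows of the table.

Inserting (3.1) into (2.9) proves our main result. For all $n$ and every pattern containing $(k,l)$,

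$$\boxed{\;\hat{\mathcal A}(z)=z^{j_f+j_g}\Big[\sum_S\frac{\lambda_f\lambda_g}{s_S}\,\langle f_S,g_S\rangle\,\langle f_{\bar S},g_{\bar S}\rangle+O(1/z)\Big].\;}\tag{3.3}$$

The factors are on-shell amplitudes, for the following reasons.

- Including the factor $1/(x_l-x_k)=1$ makes $\mathrm{PT}_S$ a product over the edges of a tree. It is therefore a signed sum of Parke-Taylor factors [19]. The same holds for $\mathrm{PT}_{\bar S}$ in the frame where $\star$ is at infinity.
- $\mathrm D_S$ and $\mathrm D_{\bar S}$ are the half-integrands $\mathrm D^{\rm ext}$ whose three scalars are $(k,l,\star)$ and $(a,b,\star)$.
- Up to sign, $\mathrm P_S$ is the usual reduced Pfaffian for $S\cup\star$ with $2\epsilon_\star\cdot p_k=-2\epsilon_\star\cdot p_l=1$ and all other products of $\epsilon_\star$ zero. Indeed, once the rows $p_k,p_l$ are removed, $\epsilon_\star$ can pair only with $p_\star$. The same holds for $\mathrm P_{\bar S}$ with $a,b$ in place of $k,l$.

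For gravity, (3.3) is the formula quoted in the introduction. For the special Galileon it reads

$$\hat M(z)=z^2\sum_{|S|\ {\rm even}}s_S\,M^{\rm ext}_S\,M^{\rm ext}_{\bar S}+O(z).\tag{3.4}$$

**Example.** Take the six-pion amplitude with $(a,b,k,l)=(6,3,1,5)$. The channels $S=\{1,5\}$ and $S=\{1,2,4,5\}$ contribute, each with one three-point and one five-point mixed factor:

$$\hat{\mathcal A}_6(\infty)=s_{15}\Big(\frac{s_{24}}{s_{234}}+\frac{s_{24}}{s_{36}-s_{15}}\Big)-s_{36}\,\frac{s_{24}}{s_{36}-s_{15}}=s_{24}\Big(\frac{s_{15}}{s_{234}}-1\Big).\tag{3.5}$$

The spurious pole cancels between the two channels. For comparison, the Feynman rules give

$$\mathcal A_6=\Big[\frac{(X_{13}+X_{24})(X_{15}+X_{46})}{X_{14}}+\text{2 cyclic images}\Big]-\sum_iX_{i,i+2},$$

where $X_{ij}=(p_i+\dots+p_{j-1})^2$. The shift lowers $X_{14},X_{15}$ by $z$ and raises $X_{26},X_{36}$ by $z$. The limit is $(X_{15}+X_{26})\,c_{24}/X_{25}$, which equals (3.5).

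### 3.2 Enhanced fall-off

**Cross kinematics.** The factor $\mathrm P_S$ is, up to sign, the Pfaffian of $\Psi_S$ with the rows $p_k,p_l$ removed. On the cross this matrix is block diagonal, with blocks of odd sizes $2|S\cap A|-1$ and $2|S\cap B|-1$. Hence $\mathrm P_S=0$.

If $|A|$ is even, the set $A\setminus k$ has odd size and is decoupled from $B\setminus l$. One of the matrices $\mathsf A_{S\setminus\{k,l\}}$ and $\mathsf A_{V\setminus S}$ then contains an isolated odd block, so $\mathrm D_S\mathrm D_{\bar S}=0$.

In both cases the exponent in (3.1) drops from $1$ to at most $0$. These arguments apply equally on any part of the cross that keeps $s_{kl}\ne0$.

**Split kinematics.** Here $kl$ is the only edge between $A$ and $B$. An increasing path from $k$ to $l$ can contain no other vertex, so only $S=\{k,l\}$ occurs. If $|A|$ is even, $\operatorname{Pf}\mathsf A_V=\pm\operatorname{Pf}\mathsf A_A\operatorname{Pf}\mathsf A_B$ is finite as $t\to0$. The flavor factors of YMS are finite too. So $\mathrm D$, and $\mathrm P$ in the case of YMS, have exponent $-1$.

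Altogether $\hat{\mathcal A}=O(z^\nu)$ at all multiplicities, with $\nu$ given by:

| | generic | cross | split |
|---|---|---|---|
| $\mathrm{Tr}\,\phi^3$ | $-2$ | $-2$ | $-2$ |
| NLSM, even | $0$ | $-1$ | $-2$ |
| NLSM, odd | $0$ | $0$ | $0$ |
| YMS, scalar channel | $0$ | $-1$ | $-2$ |
| YM, and YMS gluon channel | $0$ | $-1$ | $-1$ |
| special Galileon, even | $2$ | $0$ | $-2$ |
| special Galileon, odd | $2$ | $2$ | $2$ |
| gravity | $2$ | $0$ | $0$ |

This proves the scalings conjectured in [1] for YMS and the special Galileon. The entries $-2$ in the last column can also be read off from the worldsheet derivation of splitting in [5].

The middle column corrects two observations in [1], which reports $z^0$ for NLSM patterns not contained in one row and for one ten-point YMS row. For even NLSM patterns, $z^0$ can occur only off the cross. This is visible in (3.5), since the six-point cross is just $s_{24}=0$. For YMS the fall-off is at least $z^{-1}$ on every row, in either direction.

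**Exact exponents for the Galileon.** The growth of the Galileon amplitude is exactly

- $z^{-2}$ on even split kinematics,
- $z^0$ on every other even pattern contained in the cross,
- $z^2$ on all remaining patterns.

It remains to prove the lower bounds. In the positive region every term $\mathrm D^2/\det H$ is non-negative, so one solution with the stated growth suffices. The couplings $s_{am}$ move the outer solution $y$ in every direction and do not appear in $\mathsf A$. An outer Pfaffian is therefore generically non-zero whenever its graph has a perfect matching.

In the first case take $S=\{k,l\}$. The cliques $A$ and $B$ are even and have perfect matchings.

In the third case take $S=\{k,l\}$ again. The graph on $V\setminus\{k,l\}$ has a perfect matching if $|A|$ is odd, or if $R$ contains a pair outside the cross.

In the second case take $S=\{k,l,m\}$, where $m$ belongs to a second relaxed pair. By (4.2) below, this channel contributes $M_SM_{\bar S}/s_S$ at order $z^0$. The inner factor is $s_{km}s_{lm}(s_{km}+s_{lm})\neq0$. The outer graph on $\star\cup(V\setminus S)$ is covered by two disjoint even cliques, so the outer factor is non-zero as well.

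**Which YMS shifts vanish at infinity.** On generic kinematics,

$$\hat{\mathcal A}^{\rm YMS}(\infty)=0\quad\Longleftrightarrow\quad k\text{ or }l\text{ is the flavor partner of }a\text{ or }b.\tag{3.6}$$

The factor $\mathrm P_S$ vanishes unless $S$ is a union of flavor pairs. Since $S$ contains $k,l$ and excludes $a,b$, the condition is sufficient.

For the converse, suppose that the marked legs lie in four different pairs. If there is a fifth pair, take the residue in the channel formed by that pair and one neighboring leg. This channel is unshifted. Its residue is a non-zero four-point amplitude times the shifted $(n-2)$-point amplitude. It is therefore enough to treat $n=8$.

There only $S=\{k,\bar k,l,\bar l\}$ contributes, and

$$\langle\mathrm{PT}_S,\mathrm P_S\rangle=\pm\sum_x\frac{s_{\bar k\bar l}}{x_{k\bar k}^2\,x_{l\bar l}^2\,x_{\bar k\bar l}\,\det H_S}.$$

As $s_{k\bar k},s_{l\bar l}\to0$, the solution with $x_{\bar k}\to0$ and $x_{\bar l}\to1$ gives $\pm s_{\bar k\bar l}/(s_{k\bar k}s_{l\bar l})$. The other solution stays finite by (2.6). So this factor is non-zero. The outer factor is the same function with $(k,l)$ replaced by $(a,b)$, which completes the proof.

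The criterion explains why, at eight points, the $(X_{14},c_{17})$-shift was found in [1] to decay while the $(X_{14},c_{25})$-shift does not.

## 4 Generalized Splitting

### 4.1 Yang-Mills and colored scalars

The colored amplitudes are bounded at infinity, so Cauchy's theorem and (3.3) determine them completely. For YM, on any pattern,

$$\boxed{\;\mathcal A_n=\sum_I\sum_{\rm states}\frac{\mathcal A_I\,\mathcal A_{\bar I}}{s_I}+\sum_S\langle\mathrm{PT}_S,\mathrm P_S\rangle\,\langle\mathrm{PT}_{\bar S},\mathrm P_{\bar S}\rangle.\;}\tag{4.1}$$

The first sum runs over the planar shifted channels. Every factor is a lower-point gluon amplitude or a signed sum of them, so the recursion closes. On cross kinematics the second sum vanishes, and (4.1) becomes a higher-order splitting formula for YM and YMS. The NLSM obeys the same equation with $\mathrm P\to\mathrm D$ and a factor $s_S$ in the second sum.

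A sub-amplitude $\mathcal A_I$ lies on a hidden zero whenever $I$ meets both $A$ and $B$ but contains no relaxed pair. On split kinematics this removes all poles except $X_B$ and $X_T$. There are four cases.

- **YM.** The amplitude is the sum of these two exchange terms.
- **YMS, scalar channel.** The $z^{-2}$ fall-off makes the two residues cancel in their sum. This gives the prefactor $1/X_B+1/X_T$ and makes the derivation in [1] unconditional. The same holds for even splits of the Galileon.
- **YMS, gluon channel.** Only one of $X_B,X_T$ is a pole. The whole amplitude equals that single gluon exchange term.
- **NLSM, odd split.** Neither is a pole, so the amplitude equals its value at infinity, which comes from $S=\{k,l\}$. The outer potential and both half-integrands separate into parts depending on $A\setminus k$ and $B\setminus l$. The result is the odd split $c_{kl}\,\mathcal A^{\rm ext}\mathcal A^{\rm ext}$ of [2].

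The last case answers a question raised in [1]. The extended theory appears in odd splits because the pole at infinity factorizes into its amplitudes.

### 4.2 The special Galileon

**Cross kinematics.** Let $|A|$ be even. Then $\operatorname{Pf}\mathsf A_{V\setminus\{k,l\}}$ vanishes identically, so $\operatorname{Pf}\mathsf A_V$ is independent of $s_{kl}$. We may therefore use $\tilde{\mathsf A}_S$ for the inner block.

For even $|S|$ the leading coefficient of the Pfaffian vanishes. Since $\mathrm D$ is its square, $t^{|S|-1}\mathrm D=O(1/z)$, and these channels do not contribute at infinity.

For odd $|S|$, the leading terms pair exactly one $m\in S$ with a point outside $S$:

$$\operatorname{Pf}\mathsf A_V=\pm t^{-(|S|-1)/2}\Big[\sum_{m\in S}\pi_m\operatorname{Pf}\mathsf A_{m\cup(V\setminus S)}+O(t)\Big].$$

Here $m$ is placed at $1$, and $\pi_m=\pm\operatorname{Pf}\tilde{\mathsf A}_{S\setminus m}$ are the signed cofactors. The vector $\pi$ either vanishes or spans the kernel of $\tilde{\mathsf A}_S$. That kernel contains $(1,\dots,1)$, so all the $\pi_m$ are equal. The second Pfaffian is linear in $p_m$, and the sum over $m$ builds the momentum of $\star$. Hence

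$$t^{|S|-1}\mathrm D\to\det\mathsf A_{S\setminus k}\,\det\mathsf A_{\star\cup(V\setminus S)},\tag{4.2}$$

which is a product of two pure Galileon half-integrands.

By (2.9), the constant at infinity is $\sum_SM_SM_{\bar S}/s_S$. It has the same form as the contributions of the finite poles, so

$$\boxed{\;M_n=\sum_{\{I,\bar I\}}\frac{M_I\,M_{\bar I}}{s_I}.\;}\tag{4.3}$$

The sum now runs over all odd channels with two marked legs on each side, in any of the three pairings.

This formula continues a sequence. Suppose that the unmarked legs form two mutually orthogonal sets. With two marked legs the amplitude vanishes, and with three it is a single product [5]. With four, and both sets of odd size, it is given by (4.3).

At six points, with unmarked legs $m,m'$, the only condition is $s_{mm'}=0$, and

$$M_6=\sum_{\{u,u'\}}\frac{s_{um}s_{u'm}(s_{um}+s_{u'm})\;s_{wm'}s_{w'm'}(s_{wm'}+s_{w'm'})}{s_{uu'm}}.$$

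The sum is over the six pairs $\{u,u'\}$ of marked legs, and $\{w,w'\}$ is the complementary pair. Setting $s_{lm}=s_{km'}=0$ leaves two terms, which combine into the usual split.

**Extended amplitudes.** To use (3.4) on generic kinematics we need $M^{\rm ext}=\langle\mathrm D^{\rm ext},\mathrm D^{\rm ext}\rangle$. Let $a,b,k$ be the three scalars and let $l$ be any Galileon. For odd $|S|$, the block expansion gives

$$t^{|S|-1}\mathrm D^{\rm ext}\to\det\mathsf A_{S\setminus k}\det\mathsf A_{V\setminus S},$$

while for even $|S|$ the left side is $O(1/z)$. The value at infinity is therefore $\sum_SM_SM^{\rm ext}_{\bar S}/s_S$.

Each finite pole also separates two of the scalars from the third. The side with one external scalar has two scalars in total, and such an amplitude has the pure Galileon integrand. Thus

$$M^{\rm ext}_n=\sum_I\frac{M^{\rm ext}_I\,M_{\bar I}}{s_I},\qquad M_3^{\rm ext}=1,\tag{4.4}$$

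where $I$ runs over the even sets that contain exactly two scalars and do not contain $l$.

**Generic kinematics.** An amplitude that grows as $z^2$ has three coefficients at infinity, and (3.4) supplies only the first. We avoid the other two by using all the shifts at once.

Let $v_{ab|kl}$ be the direction (2.1) in kinematic space. Up to sign there are $3\binom n4$ such directions. For any kinematic point $s$,

$$s\otimes s=\sum_{ab|kl}q_{ab|kl}\;v_{ab|kl}\otimes v_{ab|kl},\qquad q_{ab|kl}=\tfrac12\big(s_{ak}s_{bl}+s_{al}s_{bk}-s_{ab}s_{kl}\big).\tag{4.5}$$

To prove this, evaluate the monomial $s_{ab}s_{kl}$, with four distinct labels, on both sides. It equals one on $v_{ak|bl}$ and $v_{al|bk}$ and zero on all other directions. Since $q_{ak|bl}+q_{al|bk}=s_{ab}s_{kl}$, the two sides agree.

The matrix of these evaluations consists of invertible $3\times3$ blocks, so the monomials are linearly independent. Their number is $3\binom n4=N(N+1)/2$, where $N=n(n-3)/2$ is the dimension of kinematic space. They therefore span all quadratic forms, and (4.5) follows.

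The amplitude $M_n$ is homogeneous of degree $n-1$. Contracting (4.5) with its second derivatives gives

$$(n-1)(n-2)\,M_n=\sum_{ab|kl}q_{ab|kl}\,\hat M''(0).$$

The two unknown coefficients drop out of $\hat M''(0)$, which is fixed by (3.4) and the finite poles. We obtain

$$\boxed{\;\binom{n-1}2M_n=\sum_{ab|kl}q_{ab|kl}\Big[\sum_{|S|\ {\rm even}}s_S\,M^{\rm ext}_SM^{\rm ext}_{\bar S}+\sum_{I}\frac{M_I\,M_{\bar I}}{s_I^3}\Big],\;}\tag{4.6}$$

where $I$ runs over the odd shifted channels of each shift.

Equations (4.4) and (4.6) generate all special Galileon amplitudes from $M_3^{\rm ext}=1$. At four points there are no finite poles, and (4.6) gives $M_4=-s_{12}s_{13}s_{14}$, in agreement with (2.4). Unlike soft recursion [20], the construction needs no linear relations among the momenta beyond their conservation.

## 5 Discussion

We have shown that the large-$z$ behavior behind the recursive proof of splitting is itself governed by a factorization formula. The enhanced fall-off near a hidden zero has two causes. Most channels at infinity contain a lower-point zero, and in the remaining ones a Pfaffian vanishes because it has a block of odd size. Where the fall-off fails, the boundary term can be kept, which gives (4.1), (4.3) and (4.6).

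Some questions remain open. For gravity and Born-Infeld we have computed only the leading coefficient, which does not give a closed recursion. For gravity on the cross a single constant is missing, and it should follow from one more order of (2.8). Our exponents for NLSM, YM and gravity on intermediate patterns are upper bounds, and cancellations between channels may improve them in special cases.

Finally, individual terms of our recursion relations can have spurious poles, as in (3.5). The scalar formulae of [7, 8] have none, and it would be useful to find similar representations for YM and the Galileon.
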